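# Phase diagram of spin 1 antiferromagnetic Bose-Einstein condensates beyond the single-mode approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean-field ground state of a spin 1 condensate with antiferromagnetic interactions at fixed magnetization $m_z$, without assuming that the Zeeman components share one spatial mode. For a uniform trap of any shape, we prove that the single-mode phase diagram is exact at all fields and magnetizations if, and only if, the spin interaction energy is below a threshold. The threshold equals twice the lowest excitation energy when $a_s/\bar a\to0$, and for sodium our two bounds fix the critical size to about 1%. The transition to the broken axisymmetry phase is more robust. In a $d$-dimensional box it stays continuous up to a size of order $m_z^{-2-2/d}$ spin healing lengths, and it is discontinuous beyond. For a harmonic trap and weak spin coupling, we prove that the transition is continuous at every partial magnetization and obtain the first correction to the critical line.

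---

Spinor Bose gases combine superfluidity with magnetic order, and their interactions are known well enough to test theory without free parameters [1–3]. Their phase diagrams are usually computed in the single-mode approximation (SMA), which gives all Zeeman states the same spatial wave function.

The basic example is the spin 1 gas with antiferromagnetic interactions. Collisions conserve the magnetization $m_z=n_{+1}-n_{-1}$, where $n_m$ is the relative population of the state $m$. At small quadratic Zeeman energy $q$, the ground state is antiferromagnetic (AF), with $n_0=0$. In the SMA it turns continuously into a broken axisymmetry state, with $n_0>0$, at [4]

$$q_0=U_s(1-s),\qquad s=\sqrt{1-m_z^2},\tag{1}$$

where $U_s$ is the spin interaction energy per atom. Jacob *et al.* measured this line and the populations above it in small sodium condensates, and found agreement with the SMA [5].

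The range of validity of this diagram is known only in part. In a harmonic trap the SMA is not exact for $m_z\ne0$ [6], although the boundary found numerically is close to Eq. (1) [4]. Lin and Chern proved that a critical value $q_c$ exists in any trap, but their theorem gives neither its value nor the order of the transition [7]. In a very large uniform gas the components separate, and $q_c\approx U_sm_z^2/2$ instead [8,9]. Between the two limits, the usual criterion compares the size with the spin healing length. It rests on linear stability analyses [10,11], which cannot exclude a distant state of lower energy.

In this Letter, we compare the energies of all states. For uniform traps we find the size up to which the whole single-mode diagram is exact, and the scale at which the transition changes order. For harmonic traps we determine the critical line beyond Eq. (1). All results concern mean-field theory at zero temperature. The proofs are in the Supplementary Material.

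We minimize the energy per atom

$$E=\int\Big[\epsilon|\nabla\psi|^2+V\rho+\frac{\bar g}{2}\rho^2+\frac{g_s}{2}|\mathbf F|^2\Big]-qn_0\tag{2}$$

at fixed $\int\rho=1$ and $\int F_z=m_z\geq0$. Here $\epsilon=\hbar^2/2M$, and $\rho$ and $\mathbf F$ are the density and spin density of $\psi=(\psi_{+1},\psi_0,\psi_{-1})$. The couplings $\bar g$ and $g_s$ are positive, include the atom number, and are proportional to the scattering lengths $\bar a$ and $a_s$. We set $\eta=g_s/(\bar g+g_s)$. The AF state is the minimizer among states with $\psi_0=0$, and $q_c$ is the largest $q$ at which it is a ground state.

We begin with uniform traps in dimension $d\le3$. By this we mean $V=0$ on a ring, a torus, a sphere, or a bounded connected Lipschitz region with Neumann conditions. The last case idealizes a box with a negligible density healing length. Let $\Delta$ be the lowest nonzero eigenvalue of $-\epsilon\nabla^2$, and let $U_s$ be $g_s$ divided by the volume.

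**(I)** *Let $\eta\le1/4$, and define*

$$\Delta_+=\frac{U_s}{2(1-\eta)},\qquad \Delta_-=\frac{U_s}{2(1-\eta/4)}.\tag{3}$$

*If $\Delta>\Delta_+$, then for every $q$ and $m_z$ all ground states are spatially uniform, and the single-mode phase diagram is exact. If $\Delta<\Delta_-$, there are values of $q$ and $m_z$ for which no ground state is uniform.*

The bounds merge at $U_s=2\Delta$ as $a_s/\bar a\to0$. For a rectangular box, the critical length of the longest side is then $\sqrt2\,\pi\xi_s$, with $\xi_s=\sqrt{\epsilon/U_s}$. For the values $a_s/\bar a\approx0.036$ and $U_s/h\approx65.6$ Hz of Ref. [5], Eq. (3) places this length between about $8.0$ and $8.1\ \mu$m.

The bound $\Delta_-$ is a miscibility calculation of the kind known for binary mixtures [12]. The new part is $\Delta_+$, which shows that no deformation of finite amplitude wins appreciably earlier. Excluding patterns with the Poincaré inequality is a classical idea [13]. The difficulty is to obtain the optimal constant for three components, and we do so with a pointwise bound on the singlet pair amplitude.

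The SMA first fails at high field. The critical line survives in much larger samples.

**(II)** *Let $0<m_z<1$. If $s^2>\eta$ and*

$$\Delta\ \ge\ \frac{U_s(1-s)^2}{2(s^2-\eta)},\tag{4}$$

*then $q_c=q_0$ and $n_0$ rises continuously from zero.*

*For a $d$-dimensional cube with Neumann or periodic conditions, let $\eta\le1/4$ and $m_z\le4/5$. There are positive constants $\kappa_d<\kappa_d'$, depending only on $d$, with the following property. The same conclusion holds if $\Delta\ge\kappa_d'U_sm_z^{4+4/d}$, whereas $q_c<q_0$ and $n_0$ jumps at $q_c$ if $\Delta\le\kappa_dU_sm_z^{4+4/d}$.*

For $m_z=0.4$ and the parameters above, Eq. (4) covers boxes up to about $87\ \mu$m. In a cube, the order of the transition changes at a side length

$$L_c\asymp\xi_s\,m_z^{-2-2/d},\tag{5}$$

where $\asymp$ denotes upper and lower bounds with constant factors. The reason is that a droplet of $m=0$ atoms gains only an energy of order $U_sm_z^4$ per atom. Conservation of magnetization also limits its volume fraction to order $m_z^2$. A similar competition governs droplet formation in finite fluids [14].

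We now turn to a three-dimensional harmonic trap, the geometry of Ref. [5]. Let $\phi>0$ be the normalized ground state for $g_s=0$, with chemical potential $\mu$. Set $h=-\epsilon\nabla^2+V+\bar g\phi^2-\mu$ and $U_s=g_s\int\phi^4$. We need the spin and density response integrals

$$I_s=(\phi^3,h^{-1}\phi^3),\qquad I_\rho=\big(\phi^3,(h+2\bar g\phi^2)^{-1}\phi^3\big),$$

in which each operator is projected orthogonally to $\phi$ before it is inverted.

**(III)** *For every harmonic trap and every $\bar g>0$ there is $g_0>0$ such that the following holds for $0<g_s<g_0$ and all $0<m_z<1$. The transition is continuous, and $q_c$ equals the linear instability threshold $q_*$ of the AF state, defined by Eq. (S10). Uniformly in $m_z$,*

$$q_c=(1-s)\Big\{U_s-2g_s^2\big[(1-2m_z^2)I_s+2m_z^2I_\rho\big]\Big\}+O(g_s^3m_z^2).\tag{6}$$

Evaluating the two integrals with an isotropic Thomas-Fermi profile of trap frequency $\omega$ gives the estimate

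$$\frac{q_c}{q_0}\approx1-\frac{4}{77}\frac{\mu U_s}{(\hbar\omega)^2}(1-2m_z^2)-\frac35\frac{a_s}{\bar a}m_z^2.\tag{7}$$

With $\mu\approx4\hbar\omega$ and $\omega/2\pi\approx0.7$ kHz [5], this lowers $q_c$ by about 2% at small $m_z$ and by about 1% at $m_z=0.8$. The shift is well inside the 15% uncertainty on $a_s$ quoted in Ref. [5], which is consistent with the agreement found there. These figures are only estimates, because that sample is not deep in the Thomas-Fermi regime and we have not evaluated $g_0$.

In conclusion, the single-mode phase diagram of a uniform antiferromagnetic condensate is exact up to a sharply determined size. Its continuous transition persists to the larger scale of Eq. (5). In a harmonic trap at weak spin coupling, the transition is continuous and lies on the corrected line of Eq. (6). The exact threshold between $\Delta_-$ and $\Delta_+$, the prefactor in Eq. (5), and the value of $g_0$ remain open.

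## Supplementary Material

### Reduction to real amplitudes

Let $(u,c,v)=(|\psi_{+1}|,|\psi_0|,|\psi_{-1}|)$. We have $|\mathbf F|^2=\rho^2-|\psi_0^2-2\psi_{+1}\psi_{-1}|^2$. Replacing $\psi$ by $(u,c,-v)$ therefore preserves the populations and raises neither the kinetic nor the interaction energy. For such states,

$$|\mathbf F|^2=\rho^2-\Theta^2=F_z^2+2c^2(u-v)^2,\qquad\Theta=c^2+2uv.$$

All lower bounds below are proved for these states.

In a uniform trap, $\langle\cdot\rangle$ is the volume average, and we rescale $\psi$ so that $\langle\rho\rangle=1$. We write $\sigma_f^2$ for the variance of $f$, $K=\epsilon\langle|\nabla\psi|^2\rangle$, and $G=U_s/\eta$. Then

$$E=K+\frac G2(1+\sigma_\rho^2)-\frac{U_s}2\langle\Theta^2\rangle-qn_0.\tag{S1}$$

The Poincaré inequality gives $\Delta\sigma_f^2\le K$ whenever $|\nabla f|\le|\nabla\psi|$.

### Exactness of the single-mode approximation

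Let $E_0$ be the energy of the uniform state with the same three populations as $\psi$. Its singlet amplitude is $\bar\Theta=n_0+2\sqrt{n_{+1}n_{-1}}$. We will show that, for $\eta\le1/4$,

$$\langle\Theta^2\rangle-\bar\Theta^2\le\frac{K}{(1-\eta)\Delta}+\frac{\sigma_\rho^2}{\eta}.\tag{S2}$$

By Eq. (S1), this gives $E\ge E_0+(1-\Delta_+/\Delta)K$. For $\Delta>\Delta_+$, every ground state then has $K=0$, which is the first half of (I).

Assume first that $n_{+1}n_{-1}>0$. Write

$$(u,c,v)=\sqrt\rho\,(\cos\theta\cos\chi,\ \sin\theta,\ \cos\theta\sin\chi),\qquad\theta,\chi\in[0,\pi/2].$$

Define a constant $\chi_0$ by $\tan\chi_0=\sqrt{n_{-1}/n_{+1}}$. Choose a constant $\theta_0\in[0,\pi/2]$ so that the first of the functions

$$y=c\cos\theta_0-\sqrt{u^2+v^2}\,\sin\theta_0=\sqrt\rho\,\sin(\theta-\theta_0),$$
$$z=v\cos\chi_0-u\sin\chi_0=\sqrt\rho\,\cos\theta\,\sin(\chi-\chi_0)$$

has zero mean. Since $|\nabla y|\le|\nabla\psi|$, we have $\langle y^2\rangle\le K/\Delta$. Set

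$$p=\sin2\chi_0,\qquad k=p+(1-p)\sin^2\theta_0,\qquad\beta=p/k\in(0,1].$$

Expanding $z^2$ gives $\langle z^2\rangle=p(\sqrt{n_{+1}n_{-1}}-\langle uv\rangle)$, that is, $\bar\Theta-\langle\Theta\rangle=2\langle z^2\rangle/p$. Hence

$$\langle\Theta^2\rangle-\bar\Theta^2=\langle(\Theta-k)^2\rangle-\frac4\beta\langle z^2\rangle-(\bar\Theta-k)^2.$$

It is thus enough to prove the pointwise bound

$$(\Theta-k)^2\le\frac{y^2}{1-\eta}+\frac{4z^2}{\beta}+\frac{(\rho-1)^2}{\eta}.\tag{S3}$$

Let $\hat\Theta=\Theta/\rho=\sin^2\theta+\cos^2\theta\sin2\chi$. The sum-to-product formulas give $\sqrt\rho\,(\hat\Theta-k)=Xy+2Hz$, where

$$X=(1-p)\sin(\theta+\theta_0),\qquad H=\cos\theta\cos(\chi+\chi_0).$$

For $\rho\ge1$ we write $\Theta-k=(\hat\Theta-k)+\hat\Theta(\rho-1)$. For $\rho\le1$ we write $\Theta-k=\rho(\hat\Theta-k)+k(\rho-1)$. In both cases

$$|\Theta-k|\le|Xy|+2|Hz|+w|\rho-1|,$$

with $w=\hat\Theta$ or $w=k$. By the Cauchy-Schwarz inequality, Eq. (S3) follows from

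$$(1-\eta)X^2+\beta H^2+\eta w^2\le1.\tag{S4}$$

Two elementary facts are needed. The first is that, for $\alpha,\beta'\in[0,1]$,

$$(1-\alpha)(1-\beta')\ge\alpha\beta'\sin^2\theta_0\quad\Longrightarrow\quad\alpha\sin^2(\theta+\theta_0)+\beta'\cos^2\theta\le1.\tag{S5}$$

Indeed, the last expression is a quadratic form in $(\cos\theta,\sin\theta)$. Its eigenvalues are those of the matrix with diagonal entries $\alpha,\beta'$ and off-diagonal entry $\sqrt{\alpha\beta'}\sin\theta_0$.

The second concerns $t=\sin(\chi+\chi_0)$. Since $\cos\chi_0+\sin\chi_0\ge1$, we have $t\ge\min(\sin\chi,\cos\chi)$, so $\sin2\chi\le2t$. By symmetry, $p\le2t$.

*The case $w=\hat\Theta$.* Take $\alpha=(1-p)^2$ and $\beta'=\beta$ in Eq. (S5). The hypothesis holds because

$$(1-\alpha)(1-\beta)-\alpha\beta\sin^2\theta_0=\frac{p(1-p)\sin^2\theta_0}{k}\ge0.$$

Thus $X^2+\beta\cos^2\theta\le1$. By convexity, $\hat\Theta^2\le\sin^2\theta+\cos^2\theta\sin^22\chi$. Since $\eta\le1/4$, we also have $\eta\sin^22\chi\le\eta(1-\beta)+\beta t^2$. With $H^2=(1-t^2)\cos^2\theta$, these two bounds give

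$$\beta H^2+\eta\hat\Theta^2\le\eta+(1-\eta)\beta\cos^2\theta.$$

Adding $(1-\eta)X^2$ proves Eq. (S4).

*The case $w=k$.* We have $H^2\le(1-\eta p^2)\cos^2\theta$ and $1-\eta\le1-\eta k^2$. It therefore suffices to show that $X^2+\beta'\cos^2\theta\le1$ for $\beta'=\beta(1-\eta p^2)/(1-\eta k^2)$. Here

$$1-\beta'=\frac{(1-p)\sin^2\theta_0\,[1-\eta(k^2+kp+p^2)]}{k(1-\eta k^2)}\ge0.$$

With $\alpha=(1-p)^2$, the hypothesis of Eq. (S5) follows from

$$(2-p)[1-\eta(k^2+kp+p^2)]\ge(1-p)(1-\eta p^2).$$

The left side is at least

$$\tfrac14(2-p)(3-p-p^2)=(1-p)+\tfrac14(2-p-p^2+p^3)\ge1-p,$$

which proves Eq. (S4).

Finally, if $n_{+1}n_{-1}=0$, then $\Theta=c^2$ and $\bar\Theta=\langle\Theta\rangle$. The argument applies with $p=0$ and all terms in $z$ and $H$ omitted. Equation (S4) reduces to $(1-\eta)X^2+\eta w^2\le1$, which is immediate. This completes the proof of Eq. (S2).

### Failure above the critical size

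Let $f$ be a real eigenfunction with eigenvalue $\Delta$ and $\langle f^2\rangle=1$. It is bounded and has zero mean. For small $t$, take

$$v=0,\qquad c^2=1-m_z+tf,\qquad u^2=m_z-jtf.$$

Equation (S1) gives

$$E-E_0=t^2\Big[\frac{\Delta}{4(1-m_z)}+\frac{\Delta j^2}{4m_z}+\frac G2(1-j)^2-\frac{U_s}2\Big]+O(t^3).$$

Minimize over $j$ and choose $m_z=\frac12(1-\Delta/2G)$. The bracket becomes $\Delta/(1+\Delta/2G)-U_s/2$, which is negative exactly when $\Delta<\Delta_-$.

The resulting energy gain does not depend on $q$. As $q\to\infty$, the difference between $E_0$ at $n_0=1-m_z$ and the lowest uniform energy tends to zero, by continuity of the spin energy in $n_0$. For large finite $q$, the modulated state therefore lies below every uniform state. This completes the proof of (I).

### Continuous transition in a uniform trap

Let $E_{\rm AF}$ be the energy of the uniform state with $n_0=0$, and put $\bar U=G-U_s$. Then

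$$E-E_{\rm AF}=K+\frac{\bar U}2\sigma_\rho^2+\frac{U_s}2\sigma_{F_z}^2+U_s\langle c^2(u-v)^2\rangle-qn_0.$$

This identifies that state as the unique AF state, up to phases. Uniform states have $E-E_{\rm AF}=(q_0-q)n_0+O(n_0^2)$, so $q_c\le q_0$.

Set $\tau=1/s-1$. The inequality $2uv\le[(1-m_z)u^2+(1+m_z)v^2]/s$ gives

$$(u-v)^2\ge1-s+\tau(c^2-\rho+1)+\frac{m_z}{s}(F_z-m_z).$$

We insert this, bound the covariances by the Cauchy-Schwarz inequality, and minimize over $\sigma_{F_z}$. Using $m_z^2/s^2=\tau(\tau+2)$, we find

$$E-E_{\rm AF}\ge(q_0-q)n_0+U_s\tau n_0^2+K+\frac G2\sigma_\rho^2-\frac{U_s}2(\tau\sigma_{c^2}+\sigma_\rho)^2.\tag{S6}$$

The function $\Phi=-\frac12\sqrt\rho\cos2\theta$ satisfies $|\nabla\Phi|\le|\nabla\psi|$, so $\Delta\sigma_\Phi^2\le K$. Since $c^2=\rho/2+\sqrt\rho\,\Phi$ and $|\Phi|\le\sqrt\rho/2$, we also have $|c^2-\Phi-\frac12|\le|\rho-1|$. Therefore

$$\tau\sigma_{c^2}+\sigma_\rho\le\tau\sigma_\Phi+\sigma_\rho/s,\qquad\langle|\Phi+\tfrac12|\rangle\le n_0+\sigma_\rho.\tag{S7}$$

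By the Cauchy-Schwarz inequality, the last term of Eq. (S6) is at most

$$\Big(\frac{U_s\tau^2}{2\Delta}+\frac{\eta}{s^2}\Big)\Big(K+\frac G2\sigma_\rho^2\Big)$$

in magnitude. Equation (4) says that the first factor is at most one. Then $E-E_{\rm AF}\ge(q_0-q)n_0+U_s\tau n_0^2$. Ground states thus have $n_0=0$ for $q\le q_0$, and $0<n_0\le(q-q_0)/U_s\tau$ for $q>q_0$.

For the cube we use Nash's argument [15]. The normalized eigenfunctions are uniformly bounded, and for any $t>0$ at most a constant times $t^{-d/2}$ nonconstant ones have energy below $\Delta/t$. Splitting $\Phi$ at that energy and using Eq. (S7) gives

$$\sigma_\Phi^2\le tK/\Delta+At^{-d/2}(n_0^2+\sigma_\rho^2),$$

where $A$ depends only on $d$.

For $m_z\le4/5$ and $\eta\le1/4$, we have $\eta/s^2\le25/36$ and $G/12\ge U_s\tau/2$. Using $(a+b)^2\le6a^2+\frac65b^2$ in Eqs. (S6) and (S7), we obtain

$$E-E_{\rm AF}\ge(q_0-q)n_0+K+U_s\tau\big(n_0^2+\tfrac12\sigma_\rho^2\big)-3U_s\tau^2\sigma_\Phi^2.$$

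Choose $t=(6A\tau)^{2/d}$. If $\Delta\ge3U_s\tau^2t$, the right side is at least $(q_0-q)n_0+U_s\tau n_0^2/2$. Since $\tau\le2m_z^2$, this proves the statement involving $\kappa_d'$.

### Discontinuous transition in a large box

Let $\vartheta$ be a radial function equal to $\pi/2$ for $|x|\le(1-\delta)r$, zero for $|x|\ge r$, and linear in between. Fix $\delta$ by $(1-\delta)^{-d}=9/8$. Choose $r$ so that $f=\langle\sin^2\vartheta\rangle=m_z^2/32$. The ball fits in the cube, and its wall occupies a volume fraction at most $f/8$.

Put $m_1=m_z/(1-f)<1$, and define $\gamma\in[0,\pi/4]$ by $\sin2\gamma=m_1\cos\vartheta$. Take

$$\psi_{\pm1}=\frac{\sin\gamma\pm\cos\gamma\cos\vartheta}{\sqrt2},\qquad\psi_0=\cos\gamma\sin\vartheta.$$

Then $\rho=1$, $F_z=m_1\cos^2\vartheta$ and $|\mathbf F|^2=m_1^2\cos^2\vartheta$, so the magnetization is $m_z$. At $q=q_0=\frac12U_s[m_z^2+(1-s)^2]$,

$$E-E_{\rm AF}=K-\frac{U_s}2(1-s)^2f+\frac{U_sm_z^2f^2}{2(1-f)}+q_0\langle\sin^2\gamma\,\sin^2\vartheta\rangle.\tag{S8}$$

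The second term is at most $-U_sm_z^4f/8$. The third is at most $U_sm_z^4f/32$. So is the fourth, because $q_0\le U_sm_z^2$ and its integrand is at most $m_z^2/4$ and vanishes outside the wall.

Since $|\nabla\gamma|\le|\nabla\vartheta|/2$, we have $K\le A'\Delta f^{1-2/d}$, with $A'$ depending only on $d$. Equation (S8) is therefore negative for $\Delta\le\kappa_dU_sm_z^{4+4/d}$ with $\kappa_d$ small enough. Hence $q_c<q_0$.

To see that $n_0$ jumps, minimize Eq. (S6) over $\sigma_\rho$:

$$E-E_{\rm AF}\ge(q_0-q)n_0+K-\frac{U_s\tau^2}{2(1-\eta)}\langle c^4\rangle.$$

Consider ground states with $q_c<q\le(q_c+q_0)/2$. They have $E<E_{\rm AF}$ and bounded $K$. The Hölder and Sobolev inequalities give

$$\langle c^4\rangle\le n_0^{1/2}\langle c^6\rangle^{1/2}\le Cn_0^{1/2}(n_0+K/U_s).$$

Thus $0>(C_1-C_2n_0^{1/2})(n_0+K/U_s)$, with positive constants independent of $q$. So $n_0$ stays above $(C_1/C_2)^2$ as $q$ decreases to $q_c$. This completes the proof of (II).

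### Continuous transition in a harmonic trap

In the remaining sections $\|\cdot\|$ is the $L^2$ norm. Constants depend only on $\epsilon$, $V$ and $\bar g$. Let $\Delta_h>0$ be the gap of $h$, and let $N_\pm=(1\pm m_z)/2$.

We look for the AF state with amplitudes $\sqrt{N_\pm}\,\phi_\pm$, where $\|\phi_\pm\|=1$ and

$$L_\pm\phi_\pm=0,\qquad L_\pm=-\epsilon\nabla^2+V+\bar g\rho_*\pm g_sF_*-\mu_\pm.\tag{S9}$$

Here $\rho_*=N_+\phi_+^2+N_-\phi_-^2$ and $F_*=N_+\phi_+^2-N_-\phi_-^2$.

At $g_s=0$, a solution is $\phi_\pm=\phi$. In the variables $N_+\delta\phi_++N_-\delta\phi_-$ and $\delta\phi_+-\delta\phi_-$, the linearization splits into $h+2\bar g\phi^2$ and $h$, projected orthogonally to $\phi$. Both are invertible, and the domain of $h$ embeds in $L^\infty$. The implicit function theorem gives a solution analytic in $(g_s,m_z)$, for small $g_s$ and all $|m_z|\le1$.

This solution equals $\phi$ when $g_s=0$ or $m_z=0$, so $\|\phi_\pm-\phi\|_\infty\le Cg_sm_z$. The operators $L_\pm-h$ have norm $O(g_s)$. Hence $\phi_\pm$ is the positive ground state of $L_\pm$, with a gap of at least $\Delta_h/2$.

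Let $b_*=\sqrt{N_+}\phi_+-\sqrt{N_-}\phi_-$, and define

$$q_*=\min\operatorname{spec}\big(-\epsilon\nabla^2+V+\bar g\rho_*+g_sb_*^2\big)-\frac{\mu_++\mu_-}2.\tag{S10}$$

Let $L_0\ge0$ be the operator in parentheses minus its lowest eigenvalue. Again $L_0-h=O(g_s)$.

Any admissible state has $\|u\|^2=N_+-n_0/2$ and $\|v\|^2=N_--n_0/2$. With $b=u-v$, completing the squares in Eq. (2) gives the identity

$$\begin{aligned}E-E_{\rm AF}={}&(u,L_+u)+(v,L_-v)+(c,L_0c)+(q_*-q)n_0\\&+\frac{\bar g}2\|\rho-\rho_*\|^2+\frac{g_s}2\|F_z-F_*\|^2+g_s\int c^2(b^2-b_*^2).\end{aligned}\tag{S11}$$

Setting $c=0$ shows that Eq. (S9) describes the unique AF state. Taking $u,c,v$ proportional to the ground states of $L_+,L_0,L_-$ gives $E-E_{\rm AF}=(q_*-q)n_0+O(n_0^2)$. Thus $q_c\le q_*$.

Now let $q\le q_*+U_s$, and consider any state with $E\le E_{\rm AF}$ and $n_0>0$. Dropping nonnegative terms in Eq. (S11) gives $(c,L_0c)\le Cg_sn_0$. Since $c\ge0$, it follows that $c/\sqrt{n_0}=\phi+O(\sqrt{g_s})$ in $H^1$. For small $g_s$, therefore,

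$$\int c^2\phi^2\ge C_1n_0,\qquad\|c^2\|\le Cn_0,\tag{S12}$$

with $C_1>0$.

Put $P_\pm=\sqrt{N_\pm-n_0/2}$, and write $u=P_+\phi_++\zeta_+$ and $v=P_-\phi_-+\zeta_-$. Since $(u,\phi_+)\ge0$, the quantity $\|\zeta_+\|^2$ is at most twice the squared norm of the part of $u$ orthogonal to $\phi_+$. Hence $(u,L_+u)\ge\Delta_h\|\zeta_+\|^2/4$, and likewise for $v$.

The numbers $e_\pm=\sqrt{N_\pm}-P_\pm$ are at least $n_0/4$. From $P_+^2-P_-^2=N_+-N_-=m_z$ we get

$$e\equiv e_--e_+=\frac{m_z(e_++e_-)}{(P_++P_-)(\sqrt{N_+}+\sqrt{N_-})}\ge\frac{m_z}2(e_++e_-)\ge\frac{m_zn_0}4.$$

Also $b_0=\sqrt{N_+}-\sqrt{N_-}$ lies between $m_z/\sqrt2$ and $m_z$. With errors measured in $L^\infty$, we therefore have

$$b_*=b_0[\phi+O(g_s)],\qquad b-b_*=e[\phi+O(g_s)]+\zeta_+-\zeta_-.$$

Using $b^2-b_*^2\ge2b_*(b-b_*)$ and Eq. (S12), we obtain

$$\int c^2(b^2-b_*^2)\ge C_2m_z^2n_0^2-Cm_zn_0(\|\zeta_+\|+\|\zeta_-\|),$$

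with $C_2>0$. Inserting this in Eq. (S11) and minimizing over $\|\zeta_\pm\|$ gives

$$0\ge E-E_{\rm AF}\ge(q_*-q)n_0+g_s(C_2-C'g_s)m_z^2n_0^2.$$

For small $g_s$, independently of $m_z$, this is impossible when $q\le q_*$. For $q_*<q\le q_*+U_s$, it gives $n_0\le C(q-q_*)/(g_sm_z^2)$. Thus $q_c=q_*$ and the transition is continuous.

### Shift of the critical line

Let $R_s$ and $R_\rho$ be the projected inverses that define $I_s$ and $I_\rho$. To first order, Eq. (S9) gives

$$N_+\phi_++N_-\phi_-=\phi+g_s\nu,\qquad\nu=-m_z^2R_\rho\phi^3,$$
$$\phi_\pm=\phi+g_s(Y\mp m_zR_s\phi^3),\qquad Y=-R_s(2\bar g\phi^2\nu)=m_z^2(R_s-R_\rho)\phi^3.$$

Set $J=(\phi^3,Y)=m_z^2(I_s-I_\rho)$.

Let $\lambda(W)$ be the lowest eigenvalue of $h+W$. Then $q_*=\lambda(W_0)-\frac12[\lambda(W_+)+\lambda(W_-)]$, where

$$W_0=\bar g(\rho_*-\phi^2)+g_sb_*^2,\qquad W_\pm=\bar g(\rho_*-\phi^2)\pm g_sF_*.$$

We use $\lambda(W)=(\phi,W\phi)-(W\phi,R_sW\phi)+O(\|W\|_\infty^3)$. Through order $g_s^2$, the linear terms contribute

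$$g_s\int\phi^2b_*^2=(1-s)U_s+2g_s^2[(1-s)J-m_z^2I_s].$$

To leading order, $W\phi=g_s(2\bar g\phi^2\nu+j\phi^3)$, with $j=1-s$ for $W_0$ and $j=\pm m_z$ for $W_\pm$. The quadratic terms therefore contribute

$$g_s^2\big\{2(1-s)J-[(1-s)^2-m_z^2]I_s\big\}.$$

Adding the two and using $m_z^2+(1-s)^2=2(1-s)$ gives Eq. (6).

Because $b_*^2=\rho_*-s\phi_+\phi_-$, the threshold $q_*$ is analytic in $(g_s,m_z,s)$, and the remainder is uniformly $O(g_s^3)$. It is also even in $m_z$ and vanishes at $m_z=0$, so it is $O(g_s^3m_z^2)$. This completes the proof of (III).

For the estimate in Eq. (7), take $\phi^2=\rho_0(1-x^2)$, with $x=r/R$ and $R^2=2\mu/M\omega^2$. Then $U_s=4g_s\rho_0/7$. Writing $R_s\phi^3=\phi f$ leads to

$$-\epsilon\nabla\cdot(\phi^2\nabla f)=\phi^2(\phi^2-4\rho_0/7),$$

whose solution obeys $\epsilon\,\partial_rf=-\rho_0Rx(1-x^2)/7$. Hence

$$g_s^2I_s=g_s^2\epsilon\int\phi^2|\nabla f|^2=\frac{2\mu U_s^2}{77(\hbar\omega)^2}.$$

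Neglecting $h$ against $2\bar g\phi^2$ gives $\phi R_\rho\phi^3=(\phi^2-2\rho_0/5)/2\bar g$ inside the cloud. Therefore $g_s^2I_\rho=3U_sa_s/20\bar a$. Inserting these two values in Eq. (6) gives Eq. (7).
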